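\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{bthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\cwe}{\mathrm{cwe}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks

\begin{document}
\title{The doubling method for self-dual codes over finite rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The doubling method for Siegel modular forms has a counterpart in coding theory, which Bouganis and Marzec-Ballesteros established for three types of self-dual codes over finite fields. We extend their identity to every type of self-dual code in the sense of Nebe, Rains and Sloane, over any finite ring, and to any pair of genera. The pullback of the Eisenstein series sends a cusp form to an explicit multiple of its Klingen lift. A special case is their conjecture on binary self-dual codes. We also give a formula for non-cuspidal invariants, and show that vanishing under Siegel's $\Phi$-operator is a sufficient hypothesis only if the ring is a field. Over fields we diagonalise the doubling operator and express its eigenvalues through those of the Kneser-Hecke operators. As an application we solve the basis problem for cusp forms explicitly over all finite local rings.
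\end{abstract}

\maketitle

\section{Introduction}

Higher-genus weight enumerators of self-dual codes behave much like Siegel theta series, with a finite Clifford-Weil group $\mathcal C_g$ in place of the modular group \cite{NRS06}. There are Eisenstein series, a $\Phi$-operator \cite{Runge} and Hecke operators \cite{N06}. Bouganis and Marzec-Ballesteros \cite{BM} added to this list the doubling method of Garrett \cite{Garrett}, B\"ocherer \cite{B83}, and Piatetski-Shapiro and Rallis \cite{GPSR}. For the types $2^E_{II}$, $q^E$ and $q^E_1$, with $q$ odd, they proved that a cusp form $f$ of genus $g$ and degree $N$ satisfies
\[
(D(E_{2g}),f)_g=c\,N!\,\bar f
\]
with an explicit constant $c$. Here $D(E_{2g})$ is the pullback of the Eisenstein series of genus $2g$. They conjectured the corresponding identity for the type $2^E_I$, left open the case of unequal genera, and asked how $c$ is related to Hecke eigenvalues.

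In this paper we settle these three points and remove the restriction on the type. A type is a quadruple $(R,V,\beta,\Phi)$, where $R$ is any finite ring and the alphabet $V$ is an $R$-module; the definitions are in section \ref{sec:background}. The ring carries an anti-automorphism $J$. For a maximal two-sided ideal $\m$ we write $R/\m\cong M_k(\F_q)$, and $\Sigma$ denotes a set containing one ideal from each pair $\{\m,\m^J\}$. If $\m=\m^J$, a symplectic, unitary or orthogonal group is attached to $\m$, and we put $e=1,\frac12,0$ respectively. The Eisenstein series $E_n$ is the average of $x_0^N$ over $\mathcal C_n$, and $[f]_m$ is the Klingen lift of $f$ to genus $m$, so that $[f]_g=f$.

\begin{bthm}
Let $(R,V,\beta,\Phi)$ be any type, and let $f$ be a cusp form of genus $g$ and degree $N$. Then $(D(E_{m+g}),f)_g=0$ for $m<g$, while for $m\ge g$
\[
\left(D(E_{m+g})(\underline x,\underline y),f(\underline y)\right)_g=c_{m,g}\,N!\,[\bar f]_m(\underline x),
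\qquad c_{m,g}=|V|^{-gN/2}\prod_{\m\in\Sigma}c_\m>0,
\]
where
\[
c_\m=\prod_{i=0}^{gk-1}\frac{1-q^{i-mk}}{1+q^{-mk-i-e}}\quad\text{if }\m=\m^J,\qquad
c_\m=\prod_{i=1}^{2gk}\frac{(1-q^{-(m-g)k-i})^2}{1-q^{-2mk-i}}\quad\text{if }\m\ne\m^J.
\]
\end{bthm}

Over a field our cusp forms are those of \cite{BM}, namely the invariants killed by the $\Phi$-operator. The case $m=g$ thus contains both the theorem and the conjecture of that paper (section \ref{sec:typeI}). Over other rings a cusp form has to vanish along every proper submodule of $R^g$. This is forced on us: if $R$ is not a field, then the kernel of the $\Phi$-operator contains invariants which are not eigenfunctions of the doubling operator (section \ref{sec:sharp}).

We deduce the Main Theorem from an explicit decomposition of $D(E_{m+g})$, Theorem \ref{thm:pullback}, which holds for every type and can be paired with any invariant. Over fields we go further in section \ref{sec:fields} and diagonalise the doubling operator on all invariants. Its eigenvalues turn out to be normalised values of the generating polynomial of the Kneser-Hecke eigenvalues. Section \ref{sec:basis} extends the explicit solution of the basis problem, given in \cite{BM} for the types $2^E_{II}$ and $p^E_1$, to all types over local rings.

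The proof in \cite{BM} starts from a list of double coset representatives for a symplectic group over a field. We avoid such a list. Instead we cover the double cosets by explicit translates of the big Bruhat cell, and compute which proportion of a double coset lies in a given cell. This proportion can be read off modulo the radical of $R$, where we use the classical description of the orbits from \cite{GPSR}. The doubling method has also been studied for irreducible representations of finite classical groups (see \cite{GZ}), where its purpose is to define gamma factors.

\section{Background and main definitions}\label{sec:background}

We follow \cite[\S2]{NRS04}. A \emph{type} consists of a finite ring $R\neq0$, a finite faithful left $R$-module $V$, a nonsingular $\Z$-bilinear form $\beta:V\times V\to\Q/\Z$, and a group $\Phi$ of quadratic maps $V\to\Q/\Z$ vanishing at $0$, subject to the following conditions.
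\begin{itemize}
\item There are an anti-automorphism $J$ and a unit $\epsilon$ of $R$ with $\beta(rv,w)=\beta(v,r^Jw)$ and $\beta(v,w)=\beta(w,\epsilon v)$. Then $r^{J^2}\epsilon=\epsilon r$.
\item $\Phi$ contains the maps $v\mapsto\beta(v,rv)$, and with $\phi$ it contains $\phi[r]:v\mapsto\phi(rv)$.
\item For $\phi\in\Phi$ there is $\lambda(\phi)\in R$ with $\phi(v+w)-\phi(v)-\phi(w)=\beta(v,\lambda(\phi)w)$.
\end{itemize}
We extend $\beta$ and $\phi\in\Phi$ to $V^N$ by summing over the coordinates. By a \emph{code} we mean a submodule $C=C^\perp$ of $V^N$ on which all $\phi\in\Phi$ vanish, so that $|C|=|V|^{N/2}$. Throughout, $N$ is the length of some code. In the other degrees there are no non-zero invariants \cite[\S4]{NRS04}.

\subsection{Weight enumerators and Clifford-Weil groups}
Let $\Phi^{(n)}$ be the group of maps $v\mapsto\sum_i\phi_i(v_i)+\sum_{i<j}\beta(v_i,r_{ij}v_j)$ on $V^n$, where $\phi_i\in\Phi$ and $r_{ij}\in R$. Then $(M_n(R),V^n,\beta,\Phi^{(n)})$ is again a type, with $J$ acting on a matrix entrywise and by transposition. The map $\phi_a(v)=\beta(v,av)$ has $\lambda(\phi_a)=a+a^J\epsilon$.

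An idempotent $\iota\in M_n(R)$ is \emph{symmetric} if there are $u_\iota\in\iota M_n(R)\iota^J$ and $v_\iota\in\iota^JM_n(R)\iota$ with $u_\iota v_\iota=\iota$ and $v_\iota u_\iota=\iota^J$. Put $\psi(t)=\exp(2\pi it)$. The Clifford-Weil group $\mathcal C_n$ acts on $\C[x_v:v\in V^n]$ and is generated by the unitary substitutions
\[
\mathsf m_u:x_v\mapsto x_{uv},\quad \mathsf d_\phi:x_v\mapsto\psi(\phi(v))x_v,\quad
\mathsf h_\iota:x_v\mapsto|\iota V^n|^{-1/2}\sum_{w\in\iota V^n}\psi(\beta(w,v_\iota v))\,x_{w+(1-\iota)v},
\]
for $u\in\GL_n(R)$, $\phi\in\Phi^{(n)}$ and all triples $(\iota,u_\iota,v_\iota)$. This set of generators is closed under complex conjugation.

Let $\mathcal M_n$ be the space of invariants of degree $N$, and let $\Pi_n$ be the operator of averaging over $\mathcal C_n$. For a submodule $A\subseteq V^N$ put $\cwe_n(A)=\sum_{c\in A^n}\prod_{i=1}^Nx_{c(i)}$, where $c(i)\in V^n$ consists of the $i$-th coordinates of the words in $c$. By \cite[\S3]{NRS04}, the weight enumerators $\cwe_n(C)$ of codes lie in $\mathcal M_n$, and they span it if $R$ is a field. In particular, the scalars in $\mathcal C_n$ are $N$-th roots of unity.

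The hyperbolic co-unitary group $\U_n$ consists of the pairs $(\sigma,F)\in\GL_{2n}(R)\times\Phi^{(2n)}$ with
\begin{equation}\label{eq:U}
\lambda(F)=\sigma^J\begin{pmatrix}0&0\\1_n&0\end{pmatrix}\sigma-\begin{pmatrix}0&0\\1_n&0\end{pmatrix}.
\end{equation}
The product is $(\sigma,F)(\sigma',F')=(\sigma\sigma',F[\sigma']+F')$. By \cite[\S4]{NRS04} and \cite[Chapter 5]{NRS06}, this group is generated by
\begin{align*}
d(u,\phi)&=\left(\begin{pmatrix}u^{-J}&u^{-J}\lambda(\phi)\\0&u\end{pmatrix},\ (v,w)\mapsto\phi(w)\right),\\
H_\iota&=\left(\begin{pmatrix}1-\iota^J&v_\iota\\-\epsilon^{-1}u_\iota^J&1-\iota\end{pmatrix},\ (v,w)\mapsto-\beta(v,\epsilon\iota w)\right),
\end{align*}
and $d(u,\phi)\mapsto\mathsf m_u\mathsf d_\phi$, $H_\iota\mapsto\mathsf h_\iota$ defines a homomorphism $\pi$ from $\U_n$ onto $\mathcal C_n$ modulo scalars. We write $H$ and $\mathsf h$ when $\iota=u_\iota=v_\iota=1$. The elements $d(u,\phi)$ form the Siegel parabolic subgroup $\PP_n$. By \eqref{eq:U}, they are exactly the pairs for which $F(\cdot,0)$ and the lower left block $\sigma_{21}$ vanish.

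\subsection{Reduction modulo the radical}\label{sec:reduction}
Let $L_0=R^n\oplus0$, a submodule of the right module $R^{2n}$. For a coset $\omega=(\sigma,F)\PP_n$ in $\Omega=\U_n/\PP_n$ put $L_\omega=\sigma L_0$. If $R/\m\cong M_k(\F_q)$, then $\sigma$ acts modulo $\m$ on $\F_q^{2nk}$, and $L_\omega$ reduces to a subspace of dimension $nk$.

The matrices $\sigma$ map onto the group defined by the same condition over $R/\operatorname{rad}R$. Indeed, its generators lift, because units, idempotents and isomorphisms of projective modules do. That group is a product of classical groups, one for each $\m\in\Sigma$ (see \cite[\S4]{NRS04}). There are two cases.

If $\m=\m^J$, the factor is the full isometry group of a non-degenerate alternating, hermitian or quadratic form on $\F_q^{2nk}$. We put $e=1,\frac12,0$ respectively; when $k=1$, the image of $\lambda(\Phi)$ in $\F_q$ has $q^e$ elements. The reduction of $L_\omega$ is a Lagrangian, that is, a subspace of half the dimension on which the form vanishes. In dimension $2s$ there are $\prod_{i=0}^{s-1}(1+q^{i+e})$ Lagrangians, and $\prod_{i=0}^{s-1}q^{i+e}$ of them are complementary to a given one \cite[\S9.4]{BCN}. The ratio is
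\[
p_\m(s,s)=\prod_{i=0}^{s-1}(1+q^{-i-e})^{-1}.
\]

If $\m\ne\m^J$, the factor is $\GL_{2nk}(\F_q)$. The reduction of $L_\omega$ modulo $\m^J$ is the annihilator of its reduction modulo $\m$. The proportion of $s$-dimensional subspaces of $\F_q^{s+t}$ which are complementary to a given $t$-dimensional one is
\[
p_\m(s,t)=\eta_s\eta_t/\eta_{s+t},\qquad\text{where }\ \eta_s=\prod_{i=1}^s(1-q^{-i}).
\]

It follows that $L_\omega$ and $L_{\omega'}$ are complementary if and only if their reductions are complementary for all $\m\in\Sigma$. For a matrix $a$ over $R$ let $\rk_\m a$ be the rank over $\F_q$ of its reduction, so that $\rk_\m a^J=\rk_{\m^J}a$. We put
\[
p(a)=\prod_{\m\in\Sigma}p_\m(\rk_\m a,\rk_{\m^J}a),\qquad p_n=p(1_n).
\]

\subsection{Cusp forms}
As in \cite{BM}, we use the $\mathcal C_g$-invariant hermitian product $(f_1,f_2)_g=f_1(\partial/\partial y)\bar f_2$ on $\C[y_w:w\in V^g]_N$, where the bar conjugates the coefficients. It satisfies
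\begin{equation}\label{eq:reproduce}
\Big(\big(\textstyle\sum_w\xi_wy_w\big)^N,\bar f\Big)_g=N!\,f(\xi).
\end{equation}
The Siegel operator $\Phi_{g,1}$ sends $y_{(w,0)}$ to $y_w$ for $w\in V^{g-1}$, and the other variables to $0$. For $a\in R^{g\times m}$ let $f|a\in\C[x_v:v\in V^m]$ be obtained from $f$ by the substitution
\[
y_w\longmapsto\sum_{v\in V^m,\ av=w}x_v .
\]
We call $a$ \emph{surjective} if $aR^m=R^g$.

\begin{defn}
An invariant $f\in\mathcal M_g$ is a \emph{cusp form} if $f|a=0$ for every non-surjective matrix $a$ with $g$ rows. We write $\mathcal S_g$ for the space of cusp forms. In particular $\mathcal S_0=\mathcal M_0=\C y_0^N$.
\end{defn}

The equation $f|a=0$ says that $f$ vanishes on all vectors supported on $aV^m$. If $R$ is a field, then $\mathcal S_g=\mathcal M_g\cap\ker\Phi_{g,1}$ by $\GL_g(R)$-invariance. For $R=V=\Z/4\Z$ and $g=1$ the condition reads $f(y_0,0,y_2,0)=0$.

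\begin{rem}\label{rem:many}
Suppose that $\m V\ne V$ for all $\m$. This holds if $V=R$, and also if $R$ is commutative or local. Then $aV^m\ne V^g$ for non-surjective $a$, so cuspidality means vanishing on finitely many proper subspaces. Hence $\dim\mathcal S_g/\dim\mathcal M_g\to1$ as $N\to\infty$. If instead $\m V=V$ for some $\m$, then $\mathcal S_g=0$ for $g\geq1$, and one has to use Theorem \ref{thm:pullback} in place of the Main Theorem.
\end{rem}

\subsection{Eisenstein series}
For $m\ge g$, the \emph{Klingen lift} $[f]_m$ of $f\in\mathcal M_g$ is obtained by substituting $x_{(w,0)}$ for $y_w$ and applying $\Pi_m$. The lift $\mathcal M_{g-1}\to\mathcal M_g$ is adjoint to $\Phi_{g,1}$, and lifts compose. The Siegel-type Eisenstein series is
\begin{equation}\label{eq:E}
E_n=\Pi_n(x_0^N)=\frac1{|\Omega|}\sum_{\omega\in\Omega}\ell_\omega^N,\qquad\text{where }\ \ell_{\gamma\PP_n}=\pi(\gamma)x_0 .
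\end{equation}
The linear form $\ell_\omega$ is defined up to an $N$-th root of unity. We have $E_n\ne0$, because $(E_n,\cwe_n(C))_n=N!$ for every code $C$.

If $\phi=\beta(\cdot,t)$ belongs to $\Phi^{(n)}$, then
\begin{equation}\label{eq:translate}
\mathsf h^{-1}\mathsf d_\phi\mathsf h\,x_0=x_t .
\end{equation}
For the types $2^E_I$, $2^E_{II}$ and $q^E_1$ every $t$ occurs. The series $\Pi_n(\sum_vx_v^N)$ used for these types in \cite{BM} is therefore $q^nE_n$.

\section{Doubling method}

Let $n=m+g$. We denote the variables in genus $n$ by $X_z$, and define the ring homomorphism $D$ by $D(X_{(v,w)})=x_vy_w$ for $v\in V^m$, $w\in V^g$. Then $D(\cwe_n(C))=\cwe_m(C)\cwe_g(C)$. It is convenient to work with the linear \emph{doubling operator}
\[
K_{m,g}f=\frac1{N!}\,(D(E_{m+g}),\bar f)_g .
\]

The splitting $R^n=R^m\oplus R^g$ gives $R^{2n}=W_1\oplus W_2$ with $W_1\cong R^{2m}$ and $W_2\cong R^{2g}$. Let $\Gamma$ be the group of all $(\sigma,F)\in\U_n$ such that $\sigma$ preserves $W_1$ and $W_2$. By \eqref{eq:U} the map $F$ then splits as well, so $\Gamma=\U_m\times\U_g$. Looking at generators, we see that $D$ carries the action of $\Gamma$ to that of $\mathcal C_m\times\mathcal C_g$. In particular $K_{m,g}=K_{m,g}\Pi_g$ on all polynomials of degree $N$.

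\subsection{Double cosets and big cells}

\begin{lem}\label{lem:cell}
The map $\phi\mapsto d(1,\phi)H\PP_n$ is a bijection from $\Phi^{(n)}$ onto the set $\Omega_0$ of those $\omega$ for which $L_\omega$ is complementary to $L_0$. Consequently $|\Omega|=|\Phi^{(n)}|/p_n$.
\end{lem}

\begin{proof}
The coset of $\gamma=(\sigma,F)$ lies in $\Omega_0$ if and only if $\sigma_{21}$ is invertible. This holds for $d(1,\phi)H$. Assume it for $\gamma$, and write $d(1,-\phi)\gamma=(\sigma',F')$. Then $F'(\cdot,0)=F(\cdot,0)-\phi[\sigma_{21}]$, which vanishes for exactly one $\phi$. By the group law, this vanishing is necessary for $(\sigma',F')\in H\PP_n$. It is also sufficient: \eqref{eq:U} gives $\sigma_{21}^J\sigma'_{11}=0$, so $\sigma'_{11}=0$, and then $H^{-1}(\sigma',F')$ satisfies the two conditions defining $\PP_n$. Finally, $|\Omega_0|/|\Omega|=p_n$ by section \ref{sec:reduction}.
\end{proof}

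If some $\m\ne\m^J$, there are $\Gamma$-orbits which miss $\Omega_0$, and we need further cells. Let $\mathcal J$ be the set of families of integers $j=(j_\m)$, indexed by all maximal ideals, with
\[
j_{\m^J}=-j_\m,\qquad |j_\m|\le k\min(m,g).
\]
Thus $\mathcal J=\{0\}$ if every $\m$ is $J$-stable. For $j\in\mathcal J$ choose idempotents $\iota_1\in M_m(R)$ and $\iota_2\in M_g(R)$ with
\[
\rk_\m\iota_1=\max(j_\m,0),\qquad\rk_\m\iota_2=\max(-j_\m,0)\qquad\text{for all }\m .
\]
Projective modules are determined by their ranks, so $\iota_1R^m\cong\iota_2^JR^g$ and $\iota_2R^g\cong\iota_1^JR^m$. Hence $\iota=\diag(\iota_1,\iota_2)$ is symmetric, and we may take $u_\iota$ and $v_\iota$ with zero diagonal blocks. Write $H_j$ and $\mathsf h_j$ for the corresponding generators, which are trivial for $j=0$. Put
\[
\Omega_j=H_j\Omega_0,\qquad\kappa=\kappa_j=\diag(1-\iota_1,\iota_2).
\]
Then $\rk_\m\kappa=mk-j_\m$ and $\rk_\m(1-\kappa)=gk+j_\m$. For an idempotent $\tau$ let $W(\tau)=\tau^JR^n\oplus\tau R^n$. The matrix of $H_j$ is the identity on $W(1-\iota)$, and it interchanges $W(\iota)\cap W_1$ and $W(\iota)\cap W_2$. We have
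\begin{equation}\label{eq:Hj}
H_jW(\kappa)=W_1,\qquad H_jW(1-\kappa)=W_2,\qquad H_jL_0=(1-\iota^J)R^n\oplus\iota R^n .
\end{equation}

Given $\omega\in\Omega$ and $\m\in\Sigma$, let $mk+r'_\m$ and $gk+r_\m$ be the dimensions of the projections of $L_\omega$ to $W_1$ and $W_2$, taken modulo $\m$. The integers $r_\m,r_\m'$ depend only on the orbit $\Gamma\omega$.

\begin{lem}\label{lem:proportion}
We have $r_\m+r'_\m\ge0$ and $r_\m,r'_\m\le k\min(m,g)$, and $r_\m=r'_\m$ if $\m=\m^J$. If $j\in\mathcal J$ satisfies $-r'_\m\le j_\m\le r_\m$ for all $\m\in\Sigma$, then
\[
\frac{|\Gamma\omega\cap\Omega_j|}{|\Gamma\omega|}=\frac{p(\kappa_j)\,p(1-\kappa_j)}{\prod_{\m\in\Sigma}p_\m(r_\m-j_\m,\,r'_\m+j_\m)} .
\]
\end{lem}

\begin{proof}
The left side is the probability that $\gamma H_jL_0$ is complementary to $L_\omega$, for a uniformly random $\gamma\in\Gamma$. By section \ref{sec:reduction} it is a product over $\Sigma$. So we fix $\m$, drop it from the notation, and replace all modules by their reductions.

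Let $Y_i=L_\omega\cap W_i$, and let $Y_i^+$ be the projection of $L_\omega$ to $W_i$. Then $\dim Y_1=mk-r$ and $\dim Y_2=gk-r'$. The space $L_\omega$ induces an isomorphism $\theta:Y_1^+/Y_1\to Y_2^+/Y_2$ between spaces of dimension $r+r'$. This gives the inequalities. If $\m=\m^J$, then $W_1\perp W_2$ and $L_\omega$ is Lagrangian. Hence $Y_i^+=Y_i^\perp$, $r=r'$, and $\theta$ multiplies the form by $-1$. In this case all subspaces chosen below are understood to be Lagrangian.

By \eqref{eq:Hj} and Witt's theorem, $\gamma H_jL_0=L_1\oplus L_2$, where $L_1\subseteq W_1$ and $L_2\subseteq W_2$ are independent and uniformly distributed, of dimensions $mk+j$ and $gk-j$. Call $L_i$ \emph{generic} if $L_i\cap Y_i=0$ and $L_i+Y_i^+=W_i$. In that case let $\bar L_i$ be the image of $L_i\cap Y_i^+$ in $Y_i^+/Y_i$. We have $\dim\bar L_1=r'+j$ and $\dim\bar L_2=r-j$. The stabiliser of the flag $Y_i\subseteq Y_i^+$ induces the full classical group on $Y_i^+/Y_i$. Hence $\bar L_i$ is uniformly distributed, given that $L_i$ is generic.

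Put $P=p_\m(r-j,r'+j)$. Choose $L_1'$ of dimension $mk-j$ with $Y_1\subseteq L_1'\subseteq Y_1^+$, which is possible because $-r'\le j\le r$. Then $L_1$ is complementary to $L_1'$ if and only if $L_1$ is generic and $\bar L_1$ is complementary to $L_1'/Y_1$. So $L_1$ is generic with probability $p_\m(mk+j,mk-j)/P$. In the same way, $L_2$ is generic with probability $p_\m(gk-j,gk+j)/P$.

Finally, $L_1\oplus L_2$ is complementary to $L_\omega$ if and only if both $L_i$ are generic and $\theta\bar L_1\cap\bar L_2=0$. Given genericity, the last event has probability $P$. The product of the three probabilities is the stated factor at $\m$.
\end{proof}

\subsection{Decomposition of the Eisenstein series}
For $j\in\mathcal J$ put
\[
A_j=(1-\kappa_j)^JM_n(R)\kappa_j,\qquad A_j^0=\{a\in A_j:\ a\equiv0\bmod\m\ \text{ whenever }j_\m<0\}.
\]
For $a\in A_j$ define the linear form
\[
\ell_{j,a}=|V|^{-n/2}\,\mathsf h_j\sum_{z\in V^n}\psi(\beta(z,az))X_z .
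\]

\begin{thm}\label{thm:pullback}
For every type and all $m,g\ge0$ we have $D(E_{m+g})=\sum_{j\in\mathcal J}E^{(j)}$, where
\[
E^{(j)}=\frac{p_{m+g}}{p(\kappa_j)\,p(1-\kappa_j)\,|A_j|}\sum_{a\in A_j^0}p(a)\,(\Pi_m\otimes\Pi_g)\,D(\ell_{j,a}^N).
\]
For every $f\in\mathcal M_g$,
\begin{equation}\label{eq:pullback}
K_{m,g}f=\frac{p_{m+g}}{p_mp_g}\,\frac{|V|^{-mN/2}}{|R|^{mg}}\sum_{a\in R^{g\times m}}p(a)\,\Pi_m(f|a)
+\frac1{N!}\sum_{j\ne0}(E^{(j)},\bar f)_g .
\end{equation}
The last sum is empty if all maximal ideals are $J$-stable, for instance if $R$ is local.
\end{thm}

\begin{proof}
The polynomial $\Psi(\omega)=(\Pi_m\otimes\Pi_g)D(\ell_\omega^N)$ depends only on $\Gamma\omega$. By \eqref{eq:E}, $D(E_n)$ is the mean of $\Psi$ over $\Omega$. Attach to $\omega$ the family $j(\omega)$ whose entry at $\m\in\Sigma$ is the point of $[-r'_\m,r_\m]$ nearest to $0$. By Lemma \ref{lem:proportion}, $j(\omega)\in\mathcal J$ and $\Gamma\omega$ meets $\Omega_{j(\omega)}$. Therefore
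\begin{equation}\label{eq:unfold}
D(E_n)=\frac1{|\Omega|}\sum_{j\in\mathcal J}\ \sum_{\omega\in\Omega_j,\ j(\omega)=j}\frac{|\Gamma\omega|}{|\Gamma\omega\cap\Omega_j|}\,\Psi(\omega).
\end{equation}

Fix $j$. By Lemma \ref{lem:cell}, each $\omega\in\Omega_j$ equals $H_jd(1,\phi)H\PP_n$ for a unique $\phi\in\Phi^{(n)}$. Write
\[
\phi=\phi'+\phi_a,\qquad\phi'=\phi[\kappa]+\phi[1-\kappa],\qquad a=(1-\kappa)^J\lambda(\phi)\kappa .
\]
The map $\phi\mapsto a$ is a homomorphism $\Phi^{(n)}\to A_j$. It is onto, since it sends $\phi_a$ to $a$ for $a\in A_j$. The matrix of $d(1,\phi')$ preserves $W(\kappa)$ and $W(1-\kappa)$, so $H_jd(1,\phi')H_j^{-1}\in\Gamma$ by \eqref{eq:Hj}. Hence $\omega$ lies in the orbit of $\omega_a=H_jd(1,\phi_a)H\PP_n$, whose linear form is $\ell_{j,a}$.

We have $H_j^{-1}L_{\omega_a}=\{((a+a^J\epsilon)z,z):z\in R^n\}$. Since $a\in A_j$ and $a^J\epsilon\in\kappa^JM_n(R)(1-\kappa)$, the projections of this module to $W(\kappa)$ and $W(1-\kappa)$ are
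\[
a^JR^n\oplus\kappa R^n\qquad\text{and}\qquad aR^n\oplus(1-\kappa)R^n .
\]
Thus $r'_\m+j_\m=\rk_{\m^J}a$ and $r_\m-j_\m=\rk_\m a$. It follows that $j(\omega)=j$ exactly when $a\in A_j^0$. By Lemma \ref{lem:proportion}, the weight of $\omega$ in \eqref{eq:unfold} is $p(a)/(p(\kappa)p(1-\kappa))$. Each $a$ comes from $|\Phi^{(n)}|/|A_j|$ maps $\phi$, and $|\Omega|=|\Phi^{(n)}|/p_n$. This proves the first formula.

For $j=0$ we have $\kappa=\diag(1_m,0)$ and $A_0=A_0^0\cong R^{g\times m}$. Moreover
\begin{equation}\label{eq:graph}
D(\ell_{0,a})=|V|^{-n/2}\sum_{v,w}\psi(\beta(w,av))\,x_vy_w=|V|^{-m/2}\sum_{v\in V^m}x_v\,\mathsf h(y_{av}).
\end{equation}
As $\bar f$ is invariant, we may omit $\Pi_g$ and $\mathsf h$ when pairing with it. Now \eqref{eq:reproduce} gives \eqref{eq:pullback}.
\end{proof}

\subsection{The case $j\ne0$}

\begin{prop}\label{prop:boundary}
If $f\in\mathcal S_g$ and $j\ne0$, then $(E^{(j)},\bar f)_g=0$.
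\end{prop}

\begin{proof}
Choose $\m$ with $j_\m<0$, and let $a\in A_j^0$. Then $a\equiv0$ and $\iota_2\not\equiv0$ modulo $\m$. Up to a constant, $\ell_{j,a}$ is
\[
\sum_{z\in V^n}\ \sum_{w\in\iota V^n}\psi\big(\beta(z,az)+\beta(w,v_\iota z)\big)X_{w+(1-\iota)z}.
\]
Put $\tau_1=\diag(\iota_1,0)$ and $\tau_2=\diag(0,\iota_2)$. For $t\in\tau_1V^n$ we have $at=0$ and $(1-\iota)t=0$. So replacing $z$ by $z+t$ multiplies a term by $\psi(\beta(t,az+v_\iota^J\epsilon w))$. After averaging over $t$, only the terms with
\[
\tau_1^J(az+v_\iota^J\epsilon w)=0
\]
remain. Since $v_\iota\tau_1=\tau_2^Jv_\iota$, we have $\tau_1^Jv_\iota^J\epsilon=v_\iota^J\epsilon\tau_2$. Also $\epsilon^{-1}u_\iota^Jv_\iota^J\epsilon=\iota$. The remaining terms therefore satisfy
\[
\tau_2w=-\epsilon^{-1}u_\iota^J\tau_1^Jaz\in\m V^n .
\]
Consequently the variables $y$ occurring in $D(\ell_{j,a})$ have their indices in $\m V^g+(1-\iota_2)V^g=bV^s$, where $b\in R^{g\times s}$ is a matrix whose columns generate $\m R^g+(1-\iota_2)R^g$. This matrix is not surjective, so $f|b=0$. By \eqref{eq:reproduce}, $(D(\ell_{j,a}^N),\bar f)_g=0$. Since $\Pi_g\bar f=\bar f$, the proposition follows.
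\end{proof}

\subsection{The case $j=0$}

\begin{prop}\label{prop:surjective}
If $f\in\mathcal M_g$ and $a\in R^{g\times m}$ is surjective, then
$\Pi_m(f|a)=|V|^{(m-g)N/2}[f]_m$.
\end{prop}

\begin{proof}
By the Krull-Schmidt theorem the kernel of $a$ is free, so $a=(1_g\ \,0)u$ with $u\in\GL_m(R)$. Take $\iota=u_\iota=v_\iota=\diag(0_g,1_{m-g})$. The substitution defining $f|a$ is then
\[
y_w\longmapsto\mathsf m_u^{-1}\sum_{v\in V^{m-g}}x_{(w,v)}=|V|^{(m-g)/2}\,\mathsf m_u^{-1}\mathsf h_\iota\,x_{(w,0)},
\]
and $\Pi_m$ absorbs $\mathsf m_u^{-1}\mathsf h_\iota$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The space $\mathcal S_g$ is stable under conjugation, so it suffices to compute $K_{m,g}f$ for $f\in\mathcal S_g$. By Proposition \ref{prop:boundary} and cuspidality, only surjective matrices contribute to \eqref{eq:pullback}. There are none if $m<g$. If $m\ge g$, then by Nakayama's lemma their proportion in $R^{g\times m}$ is $\prod_\m\eta_{mk}/\eta_{(m-g)k}$, the product being over all maximal ideals. Each of them has $p(a)=p_g$. Proposition \ref{prop:surjective} now gives
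\[
K_{m,g}f=|V|^{-gN/2}\,\frac{p_{m+g}}{p_m}\prod_{\m}\frac{\eta_{mk}}{\eta_{(m-g)k}}\cdot[f]_m .
\]
Inserting the values of $p_\m$ from section \ref{sec:reduction}, we obtain the constant $c_{m,g}$.
\end{proof}

\subsection{The codes of type $2^E_I$}\label{sec:typeI}
If $R$ is local with residue field $\F_q$, the constant for $m=g$ is
\[
c_{g,g}=|V|^{-gN/2}\,q^{g^2-g+eg}\prod_{i=1}^g\frac{q^i-1}{q^{g+i+e-1}+1}.
\]
The types $2^E_{II}$, $q^E$ and $q^E_1$ have $e=1$. With the normalisation described after \eqref{eq:translate}, we recover the three constants of \cite{BM}. The type $2^E_I$ has $\lambda=0$, and so $e=0$.

\begin{cor}
The conjecture of \cite[\S3.4]{BM} holds: a cusp form $f$ of genus $g$ and type $2^E_I$ satisfies
\[
(D(2^{2g}E_{2g}),f)_g=N!\,2^{2g-Ng/2}\,\frac{|\U_g|\,|\PP_{2g}|}{|\U_{2g}|}\,\bar f,
\qquad\frac{|\U_g|\,|\PP_{2g}|}{|\U_{2g}|}=2^{g^2-g}\prod_{i=1}^g\frac{2^i-1}{2^{g+i-1}+1}.
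\]
\end{cor}

\begin{proof}
We have $|\U_g|=2^{2g}|O^+_{2g}(\F_2)|=2^{g^2+g+1}(2^g-1)\prod_{i=1}^{g-1}(4^i-1)$. Lemma \ref{lem:cell} gives $|\U_{2g}/\PP_{2g}|=2^{2g}\prod_{i=0}^{2g-1}(2^i+1)$. This proves the second equality, and the first is then the Main Theorem.
\end{proof}

The closed expression for the quotient of group orders printed in \cite{BM} lacks the factor $\prod_{i=1}^{g-1}(2^i-1)$. This factor equals $1$ in the cases $g\le2$ which were tested there.

\subsection{On the cuspidality condition}\label{sec:sharp}

\begin{prop}\label{prop:sharp}
Let $m\ge g\geq1$, and let $a\in R^{g\times m}$ satisfy $0\ne aV^m\ne V^g$. Let $f_0$ be a homogeneous invariant of genus $g$ with $f_0|a\ne0$. Then for every sufficiently large length $N$ there is a multiple $f\in\mathcal M_g$ of $f_0$ with $K_{m,g}f\notin\C[f]_m$.
\end{prop}

\begin{proof}
Write $D(\ell_\omega)=\sum_w(M_\omega\underline x)_wy_w$ with a complex matrix $M_\omega$. Let $G$ be any form of degree $N$, and put $f=\Pi_gG$. By \eqref{eq:reproduce} and \eqref{eq:E},
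\[
(K_{m,g}f)(\xi)=\frac1{|\Omega|}\sum_\omega G(M_\omega\xi).
\]
On the other hand, $[f]_m(\xi)$ is a mean of values $G(M'\xi)$, where $M'$ runs over a fixed finite set of matrices of rank $|V|^g$.

By \eqref{eq:graph}, one of the $M_\omega$, say $M$, is proportional to the substitution defining $f|a$. Its rank is $|aV^m|$, which is at least $2$ and less than $|V|^g$. Let $\mathcal N$ consist of all the $M'$ and all the $M_\omega$ not proportional to $M$. Since $M$ has rank at least $2$, the expression $M\xi\wedge M''\xi$ does not vanish identically for any $M''\in\mathcal N$. Fix $\xi$ such that all these expressions and $f_0(M\xi)$ are non-zero.

For large $N$ we can take $G=f_0G_1$, where $G_1$ is a product of linear forms which vanishes at every $M''\xi$ but not at $M\xi$. Then $f=f_0\Pi_gG_1$ and $[f]_m(\xi)=0$. If $M_\omega=\zeta M$, then $\zeta^N=1$, because every $\ell_\omega^N$ has the same average $E_n\neq0$. Hence $(K_{m,g}f)(\xi)$ is a positive multiple of $G(M\xi)\ne0$.
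\end{proof}

\begin{cor}
Let $g\ge1$.
\begin{enumerate}
\item The operator $K_{g,g}$ is scalar on $\mathcal M_g\cap\ker\Phi_{g,1}$ for all lengths $N$ if and only if $R$ is a field.
\item Suppose that $R$ is not a field and $\m V\ne V$ for all $\m$. Then the cusp forms span the largest homogeneous ideal of the invariant ring on which the identity of the Main Theorem holds for all $m$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) For fields this is the Main Theorem. Otherwise $R$ has a non-zero non-unit $r$, and $0\neq rV\ne V$ because $V$ is finite and faithful. Put $a=\diag(1_{g-1},r)$. The linear forms killed by $\Phi_{g,1}$ have codimension $|V|^{g-1}$, whereas those killed by $|a$ have the larger codimension $|aV^g|$. So there is a linear form $\ell$ with $\Phi_{g,1}\ell=0$ and $(\gamma\ell)|a\ne0$ for all $\gamma\in\mathcal C_g$. Apply Proposition \ref{prop:sharp} to $f_0=\prod_\gamma\gamma\ell$.

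(2) If $f_0$ is not cuspidal, then $f_0|a\ne0$ for some non-surjective $a$. After adding columns we may assume that $m\ge g$ and that $aR^m$ is a maximal submodule of $R^g$. It is non-zero, as $R$ is not a field. By Remark \ref{rem:many}, Proposition \ref{prop:sharp} applies.
\end{proof}

\section{Non-cuspidal invariants and Hecke eigenvalues}\label{sec:fields}

In this section $R=\F_q$, and the type is otherwise arbitrary. The kernel of $\lambda$ on $\Phi$ is an $\F_q$-space of characters of $V^N/C$, for any code $C$. So there is an integer $\delta\ge0$ with $q^\delta=|V|^{N/2}/|\ker\lambda|$. For example, $\delta=N/2$ for the type $q^E$, and $\delta=N/2-1$ for $2_I^E$, $2_{II}^E$ and $q_1^E$. Put
\[
b_n=|V|^{-nN/2}\prod_{i=1}^\delta(1+q^{i-e-n})^{-1},\qquad
Z_s(X)=\prod_{i=0}^{s-1}(1-q^iX)\prod_{i=1}^{\delta-s}(1+q^{i-e}X).
\]

We first need a Siegel-Weil formula. For the types $2^E_I$, $2^E_{II}$ and $p^E_1$ it is in \cite{NRS01}. Theorem \ref{thm:pullback} yields a uniform proof.

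\begin{lem}\label{lem:SW}
We have $E_n=b_n\sum_C\cwe_n(C)$, where the sum is over all codes of length $N$.
\end{lem}

\begin{proof}
In genus $1$ the set $\Omega$ has $|\Phi|/p_1=|\Phi|+|\ker\lambda|$ elements. The big cell accounts for $|\Phi|$ of them, and the linear forms \eqref{eq:translate} for the rest. Hence the coefficient of $y_0^N$ in $E_1$ is
\[
\alpha=p_1\big(|V|^{-N/2}+|\Phi|^{-1}\big)=p_1|V|^{-N/2}(1+q^{\delta-e}).
\]
Next, $\Phi_{n+1,1}E_{n+1}=K_{n,1}y_0^N=K_{n,1}E_1$, and we evaluate this by \eqref{eq:pullback}. For $a=0$ we have $\Pi_n(E_1|a)=\alpha|V|^{nN/2}E_n$. For $a\ne0$, Proposition \ref{prop:surjective} gives $\Pi_n(E_1|a)=|V|^{(n-1)N/2}E_n$. Thus
\begin{equation}\label{eq:PhiE}
\Phi_{n+1,1}E_{n+1}=|V|^{-N/2}\,\frac{1+q^{\delta-e-n}}{1+q^{-e-n}}\,E_n=\frac{b_{n+1}}{b_n}E_n .
\end{equation}

We may assume that $N=1$. Indeed, the general case follows from this one for the alphabet $V^N$, by the equivariant map $x_c\mapsto\prod_ix_{c(i)}$. For large $n$ the $\cwe_n(C)$ are now linearly independent, so they form a basis of $\mathcal M_n$. By \eqref{eq:PhiE} there are numbers $\mu(C)$ with $E_n=b_n\sum_C\mu(C)\cwe_n(C)$ for all large $n$, and hence for all $n$. Pairing with $\cwe_n(C')$ gives $1=b_n\sum_C\mu(C)|C\cap C'|^n$. Letting $n\to\infty$, we find $\mu(C')=1$.
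\end{proof}

For $f\in\mathcal M_g$ put $\hat f(C)=(f,\cwe_g(C))_g$. Lemma \ref{lem:SW} says that
\begin{equation}\label{eq:Kcodes}
K_{m,g}f=\frac{b_{m+g}}{N!}\sum_C\hat f(C)\,\cwe_m(C).
\end{equation}
The Kneser-Hecke operators of \cite{N06} act on functions on codes by $(T_i\hat f)(C)=\sum\hat f(C')$, where $C'$ runs over the codes with $\dim C/(C\cap C')=i$.

\begin{thm}\label{thm:fields}
The space $\mathcal M_g$ is the orthogonal sum of the spaces $[\mathcal S_s]_g$ for $0\le s\le\min(g,\delta)$. If $f\in\mathcal S_s$, then $\sum_iX^iT_i\hat f=Z_s(X)\hat f$, and for all $m,g\ge s$
\[
K_{m,g}[f]_g=|V|^{mN/2}\,b_{m+g}\,Z_s(q^{-m})\,[f]_m .
\]
For $m<s\leq g$ the left side is zero. In particular, $K_{g,g}$ is positive definite on $\mathcal M_g$.
\end{thm}

\begin{proof}
We have $(\cwe_m(C'),\cwe_m(C))_m=\sum_{\tau\in S_N}|\tau C'\cap C|^m$. The function $\hat f$ is $S_N$-invariant, and it does not change when $f$ is replaced by a Klingen lift. Let $f\in\mathcal S_s$ and $m\ge s$. Pairing $K_{m,s}f=c_{m,s}[f]_m$ with $\cwe_m(C)$ and using \eqref{eq:Kcodes}, we get
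\[
b_{m+s}\sum_{C'}|C\cap C'|^m\hat f(C')=c_{m,s}\hat f(C).
\]
With $X=q^{-m}$ this becomes
\[
\sum_iX^iT_i\hat f=\frac{c_{m,s}}{|V|^{mN/2}b_{m+s}}\hat f
=\prod_{i=0}^{s-1}\frac{1-q^iX}{1+q^{-i-e}X}\ \prod_{i=1}^\delta(1+q^{i-s-e}X)\cdot\hat f .
\]
It holds for infinitely many $X$, hence identically. If $s\le\delta$, the factor on the right is $Z_s(X)$. If $s>\delta$, it has a pole at $X=-q^e$, so $\hat f=0$ and $c_{s,s}f=K_{s,s}f=0$.

By \eqref{eq:Kcodes}, $K_{m,g}[f]_g=(b_{m+g}/b_{m+s})K_{m,s}f$, which gives the stated values. Since the Klingen lift is adjoint to the Siegel operator, $\mathcal M_g=\mathcal S_g\oplus[\mathcal M_{g-1}]_g$. By induction the spaces $[\mathcal S_s]_g$ span $\mathcal M_g$. Finally, $K_{g,g}$ is self-adjoint by \eqref{eq:Kcodes}, and the numbers $Z_s(q^{-g})$ are positive and strictly decreasing in $s$. So the sum is orthogonal.
\end{proof}

Thus $Z_s$ plays the part of the standard $L$-function, and
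\[
c_{g,g}=|V|^{gN/2}\,b_{2g}\,Z_g(q^{-g})\qquad(g\le\delta)
\]
is the relation with Hecke eigenvalues asked for in \cite{BM}. The eigenvalues themselves are not new. The linear coefficient of $Z_s$ was found in \cite{N06} for the classical types, and all the coefficients are known as eigenvalues of dual polar spaces \cite{Stanton}.

\section{Application to the basis problem}\label{sec:basis}

Following \cite{B83} and \cite[\S4]{BM}, we combine the doubling identity with a Siegel-Weil formula. Over a ring the codes no longer enter such a formula with equal weights. We find the weights by passing to subquotients $A^\perp/A$, a standard device for Weil representations (see \cite{NRS06,MS}), and by a M\"obius function argument modelled on Weisner's theorem.

Let $R$ be local, with maximal ideal $\m$ and residue field $\F_q$. For a code $C$ let $\nu_i(C)$ be the number of codes $C'$ with $C/(C\cap C')\cong(R/\m)^i$. Put
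\[
\mu_n(C)=|V|^{-nN/2}\sum_{i\ge0}\frac{(-1)^iq^{i(i-1)/2}\,\nu_i(C)}{\prod_{t=1}^i(q^n+q^{t-e})}.
\]

\begin{prop}\label{prop:SWlocal}
If $R$ is local, then $E_n=\sum_C\mu_n(C)\,\cwe_n(C)$.
\end{prop}

\begin{proof}
As before we may take $N=1$. Let $\mathcal I$ be the set of submodules $A\subseteq A^\perp$ of $V$ on which $\Phi$ vanishes. Define $\chi:\mathcal I\to\Z$ by the triangular system $\sum_{A\supseteq B}\chi(A)=1$, $B\in\mathcal I$. Averaging $|V|^{n/2}\mathsf hx_0=\sum_zx_z$ over the $\mathsf d_\phi$ leaves exactly those $z$ whose entries generate a member of $\mathcal I$. The result is $\sum_A\chi(A)\cwe_n(A)$. Hence
\begin{equation}\label{eq:moebius}
E_n=|V|^{-n/2}\sum_{A\in\mathcal I}\chi(A)\,\Pi_n\cwe_n(A).
\end{equation}

For $A\in\mathcal I$, the module $A^\perp/A$ inherits $\beta$ and $\Phi$, and it contains the code $((C\cap A^\perp)+A)/A$. Say that $A$ is \emph{split of rank $i$} if $A^\perp/A$ is the direct sum of two codes, one and hence both of which are isomorphic to $\F_q^i$. We claim that
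\[
\chi(A)=(-1)^iq^{i(i-e)}\ \text{ if $A$ is split of rank $i$},\qquad\chi(A)=0\ \text{ if $A$ is not split}.
\]
Both sides depend only on $A^\perp/A$. We may therefore take $A=0$ and use induction on $|V|$, no longer requiring $V$ to be faithful. The case $V=0$ is clear.

Otherwise choose a simple module $S\in\mathcal I$. For $B\in\mathcal I$ with $B\subseteq S^\perp$ put $\chi_1(B)=\sum_{A\cap S^\perp=B}\chi(A)$. Put also $\chi_2(B)=\chi(B)$ if $B\supseteq S$, and $\chi_2(B)=0$ otherwise. Both functions have sum $1$ over the members of $\mathcal I$ between any such $B$ and $S^\perp$; for $\chi_2$ this holds because $B+S\in\mathcal I$. So $\chi_1=\chi_2$, and $\chi_1(0)=0$. Since $V/S^\perp$ is simple, this says
\[
\chi(0)=-\sum_T\chi(T),
\]
where $T$ runs over the simple members of $\mathcal I$ not orthogonal to $S$. For each such $T$ we have $V=(S\oplus T)\perp V'$ with $T^\perp/T\cong V'\cong S^\perp/S$. If $\chi(0)\neq0$, then some $T$ is split by induction, and so $0$ is split.

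Conversely, let $V=C\oplus C'$ with $C\cong\F_q^i$, and choose $S\subseteq C$. Then $S$ is split of rank $i-1$, and hence so is every $T$. To count the $T$, fix one of them, $T_0=Rt$, with its complement $V'$. Every line outside $S^\perp$ has a unique generator $t+v+s$ with $v\in V'$ and $s\in S$. It belongs to $\mathcal I$ if and only if
\[
\phi(v)+\beta(t,\lambda(\phi)s)=0\qquad\text{for all }\phi\in\Phi .
\]
If $\lambda(\phi)\in\m$, then $\phi$ is additive on $C\oplus C'$ and hence zero. So $\phi\mapsto\phi(v)$ is a character of the image of $\lambda(\Phi)$ in $\F_q$, a group of order $q^e$. As $s$ runs over $S$, the map $r\mapsto\beta(t,rs)$ runs once over the characters of $\F_q$. Each of the $q^{2i-2}$ vectors $v$ thus admits $q^{1-e}$ values of $s$. There are therefore $q^{2i-1-e}$ modules $T$, and the claim follows.

Now let $A$ be split of rank $i\geq1$. Then $A^\perp/A$ is a type over $\F_q$ with the same $e$ and with $\delta=i$. The map $x_{z+A^n}\mapsto\sum_{z'\in z+A^n}x_{z'}$ intertwines each generator of $\mathcal C_n$ with its reduction modulo $\m$. This is clear for $\mathsf m_u$ and $\mathsf d_\phi$. For $\mathsf h_\iota$ it holds because $\iota A^n$ and $\iota(A^\perp)^n$ are each other's annihilators under the perfect pairing $\beta(w,v_\iota z)$ on $\iota V^n$. Every generator over $\F_q$ is such a reduction. Hence Lemma \ref{lem:SW} gives
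\[
\Pi_n\cwe_n(A)=\prod_{t=1}^i(q^n+q^{t-e})^{-1}\sum_{C\supseteq A}\cwe_n(C),
\]
and this is trivially true for $i=0$. For each code $C\supseteq A$, the number of codes $C'$ with $C\cap C'=A$ is the leading coefficient $q^{i(i+1)/2-ie}$ of $Z_0$, by Theorem \ref{thm:fields}. So the sum of $\chi(A)$ over the split $A\subseteq C$ of rank $i$ equals $(-1)^iq^{i(i-1)/2}\nu_i(C)$. Substituting into \eqref{eq:moebius} completes the proof.
\end{proof}

\begin{cor}\label{cor:basis}
\begin{enumerate}
\item For any type over a finite local ring, every cusp form $f$ of genus $g$ satisfies
\[
f=\frac1{c_{g,g}\,N!}\sum_C\mu_{2g}(C)\,(f,\cwe_g(C))_g\,\cwe_g(C).
\]
\item For any type over a finite field, every $f\in\mathcal M_g$ satisfies
\[
f=\sum_{s=0}^{\min(g,\delta)}\frac{1}{N!\,|V|^{gN/2}Z_s(q^{-g})}\sum_C(f_s,\cwe_g(C))_g\,\cwe_g(C),
\]
where $f_s$ is the component of $f$ in $[\mathcal S_s]_g$.
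\end{enumerate}
\end{cor}

\begin{proof}
For (1), apply $D$ to Proposition \ref{prop:SWlocal} with $n=2g$, pair with $\bar f$, and use the Main Theorem. Part (2) follows from \eqref{eq:Kcodes} and Theorem \ref{thm:fields}.
\end{proof}

\begin{rem}
For the type $2^E_I$ and $N=16$ we have $e=0$ and $\delta=7$. Then $2^8Z_1(1/2)=19388160$ and $2^{16}Z_2(1/4)=9953280$. These are the two integers obtained by computer in \cite[\S3.5]{BM}.
\end{rem}

\end{document}
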